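# A direct proof of the Clavero–Soria theorem on Sobolev embeddings into mixed norm spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clavero and Soria proved that the embedding $W^1Z\hookrightarrow\mathcal R(X,L^\infty)$ on a cube is equivalent to a one-dimensional Hardy inequality, for arbitrary rearrangement invariant spaces $X$ and $Z$. Their proof interpolates between two endpoint Sobolev embeddings. We give a short proof that uses neither interpolation nor any Sobolev embedding. It applies the fundamental theorem of calculus along coordinate lines with one suitably chosen weight. We also prove their theorems on optimal ranges, optimal domains, and the comparison with rearrangement invariant targets.

## 1. Introduction

Let $n\ge2$, $n'=n/(n-1)$ and $Q=(0,1)^n$. Rearrangement invariant (r.i.) spaces are Banach function spaces in the sense of [BS]. We use the same letter for such a space on a unit cube and for its representation on $(0,1)$. We write $X'$ for the associate space, $f^*$ for the nonincreasing rearrangement of $|f|$, and $f^{**}(t)=t^{-1}\int_0^tf^*$.

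Let $\hat x_k\in(0,1)^{n-1}$ be the point $x\in Q$ with its $k$th coordinate deleted. Put
$$
\psi_ku(\hat x_k)=\operatorname*{ess\,sup}_{0<x_k<1}|u(x)|,\qquad
\|u\|_{\mathcal R(X,L^\infty)}=\sum_{k=1}^n\|\psi_ku\|_X,
$$
and $\|u\|_{W^1Z}=\|u\|_Z+\||\nabla u|\|_Z$. For $f\ge0$ on $(0,1)$, let
$$
Hf(t)=\int_{t^{n'}}^1f(s)\,s^{-1/n'}\,ds .
$$

The main theorem of Clavero and Soria is the following. Theorem numbers refer to the arXiv version of [CS].

**Theorem A** ([CS, Theorem 4.2]). *For any r.i. spaces $X$ and $Z$, the following are equivalent.*

1. *There is $A<\infty$ such that $\|u\|_{\mathcal R(X,L^\infty)}\le A\|u\|_{W^1Z}$ for all $u\in W^1Z(Q)$.*
2. *There is $B<\infty$ such that $\|Hf^*\|_X\le B\|f\|_Z$ for all $f\in Z$.*

### Previous proofs

The embedding for $X=Z=L^1$ is due to Gagliardo [G] and Nirenberg [N]. The proof of (2)⇒(1) in [CS] combines it with four further ingredients:

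- the endpoint embedding $W^1L^{n,1}\hookrightarrow L^\infty$;
- the DeVore–Scherer formula for the $K$-functional of a couple of Sobolev spaces;
- the reiteration theorem and Holmstedt's formula;
- the $K$-functional of $(\mathcal R(L^1,L^\infty),L^\infty)$, computed in [CS2].

The converse in [CS] uses a lemma based on Calderón's interpolation theorem, and a splitting argument to fit radial test functions inside the cube.

Clavero's thesis [C] also treats higher derivatives. The closest later result I know is the reduction principle of Cianchi, Pick and Slavíková [CPS] for traces with respect to Frostman measures. It too is proved by endpoint estimates and $K$-functionals. For r.i. targets there are proofs without $K$-functionals, by Martín, Milman and Pustylnik [MMP] and by Martín and Milman [MM]. They truncate in a Sobolev inequality and differentiate the rearrangement. I know of no earlier interpolation-free proof of Theorem A.

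### What is new

The contribution is an elementary proof of the following inequality, which gives (2)⇒(1) at once.

**Proposition.** *Let $u\in W^{1,1}(Q)$ and $g=|u|+\frac1n\sum_k|\partial_ku|$. Then*
$$
\frac1n\sum_{k=1}^n\int_0^t(\psi_ku)^*\le\int_0^tHg^*\qquad(0<t\le1).
$$

In [CS], interpolation gives an estimate of this form with unspecified constants. Here the constant $1$ is best possible, since equality holds for $u\equiv1$ and $t=1$.

The proof needs no interpolation, extension operator, Poincaré inequality, coarea formula, or derivative of a rearrangement. Its only geometric input is the Loomis–Whitney inequality, whose short proof is included. Sections 3 and 4 prove Theorem A, with $B/2\le A\le n^2B$ for the best constants.

Section 5 proves the three optimality theorems of [CS]. The optimal domain is obtained without the Boyd index hypothesis imposed there. The comparison theorem is proved without the results of Kerman and Pick [KP] on which the original proof depends.

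Several ideas are borrowed. Applying an $L^1$ inequality to a function of $|u|$ is the classical device behind both the substitution $|u|^\alpha$ and Maz'ya's truncation method. Adapting that function to the distribution of $u$ is in the spirit of [MMP]. Applying Loomis–Whitney to level sets goes back to Fournier [F]. Our test functions are the usual radial ones [EKP, KP], with balls replaced by cubes at a corner of $Q$.

## 2. Preliminaries

We use the following textbook facts [BS, Chapters 1–2].

- The layer cake formula:
$$\int_0^tf^*=\int_0^\infty\min\{t,|\{|f|\ge\lambda\}|\}\,d\lambda.$$
- The Hardy–Littlewood inequality: $\int|fh|\le\int_0^1f^*h^*$.
- Duality: $X''=X$, and
$$\|f\|_X=\sup_{\|h\|_{X'}\le1}\int|fh|=\sup_{\|h\|_{X'}\le1}\int_0^1f^*h^*.$$
In particular, Minkowski's integral inequality holds in $X$.
- The Hardy–Littlewood–Pólya principle: $f^{**}\le h^{**}$ implies $\|f\|_X\le\|h\|_X$.

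For $f\ge0$, Fubini's theorem gives
$$
\int_0^tHf=\int_0^1f(s)\min\{1,ts^{-1/n'}\}\,ds. \tag{2.1}
$$

We need the Loomis–Whitney inequality [LW] only in its additive form.

**Lemma.** *Let $A_1,\dots,A_n\subset(0,1)^{n-1}$ be measurable, and let $E=\{x\in Q:\hat x_k\in A_k\text{ for all }k\}$. Then*
$$|E|^{1/n'}\le\frac1n\sum_k|A_k|.$$

*Proof.* For $n=2$ we have $|E|=|A_1||A_2|$, and the claim is the arithmetic–geometric mean inequality.

For $n\ge3$, slice at $x_n=z$. The slice $E_z$ lies in $A_n$. By induction, for almost every $z$,
$$
|E_z|\le|A_n|^{\frac1{n-1}}|E_z|^{\frac{n-2}{n-1}}
\le|A_n|^{\frac1{n-1}}\,\frac1{n-1}\sum_{k<n}|(A_k)_z|.
$$
Integrate in $z$ and put $\alpha=\frac1{n-1}\sum_{k<n}|A_k|$. We get
$$|E|^{1/n'}\le|A_n|^{1/n}\alpha^{(n-1)/n}\le\frac{|A_n|+(n-1)\alpha}{n}.\qquad∎$$

## 3. Proof of the Proposition

Fix $t$ and write $v=|u|$. For $\lambda\ge0$ define
$$
m(\lambda)=\frac1n\sum_{k=1}^n|\{\psi_ku\ge\lambda\}|,\qquad
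w(\lambda)=\min\Big\{1,\frac t{m(\lambda)}\Big\},
$$
with $w=1$ where $m=0$. The weight $w$ is nondecreasing, and $wm=\min\{t,m\}$. The layer cake formula and the concavity of $\min\{t,\cdot\}$ give
$$
\frac1n\sum_k\int_0^t(\psi_ku)^*\le\int_0^\infty w(\lambda)m(\lambda)\,d\lambda. \tag{3.1}
$$

**Step 1: integrate along lines.** On almost every segment of $Q$ parallel to the $k$th axis, $v$ agrees almost everywhere with an absolutely continuous function on $[0,1]$, and $|v'|\le|\partial_ku|$. Let $a$ be the minimum of this function. Its maximum is $b=\psi_ku(\hat x_k)$. Then
$$
\int_0^aw\le a\,w(a)\le\int_0^1w(v)\,v\,dx_k,\qquad
\int_a^bw\le\int_0^1w(v)\,|v'|\,dx_k .
$$
The first estimate holds because $w$ is nondecreasing. The second is the substitution $\lambda=v(x_k)$ between a minimum point and a maximum point, which is valid for absolutely continuous $v$ and bounded Borel $w$.

Add the two estimates, integrate in $\hat x_k$, and average over $k$. By Fubini's theorem,
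$$
\int_0^\infty w(\lambda)m(\lambda)\,d\lambda\le\int_Qw(v)\,g\,dx. \tag{3.2}
$$

**Step 2: bound the weight.** Let $0<s<1$ and $\lambda=v^*(s)$. The set $\{v\ge\lambda\}$ has measure at least $s$, and almost every point $x$ in it satisfies $\psi_ku(\hat x_k)\ge\lambda$ for all $k$. The Lemma gives $m(\lambda)\ge s^{1/n'}$. Hence
$$
w(v^*(s))\le\min\{1,ts^{-1/n'}\}.
$$
The function $w\circ v^*$ is nonincreasing and equimeasurable with $w\circ v$. The Hardy–Littlewood inequality and (2.1) therefore give
$$
\int_Qw(v)\,g\,dx\le\int_0^1\min\{1,ts^{-1/n'}\}\,g^*(s)\,ds=\int_0^tHg^*. \tag{3.3}
$$
Combining (3.1), (3.2) and (3.3) proves the Proposition. ∎

## 4. Proof of Theorem A

**(2)⇒(1).** Let $u\in W^1Z\subset W^{1,1}$. Since $Hg^*$ is nonincreasing, the Proposition gives $(\psi_ku)^{**}\le n(Hg^*)^{**}$ for each $k$. Also $g\le|u|+|\nabla u|$. Thus
$$
\|u\|_{\mathcal R(X,L^\infty)}\le n^2\|Hg^*\|_X\le n^2B\|u\|_{W^1Z}.
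$$

**(1)⇒(2).** Write $\rho(x)=\max_ix_i$. In every dimension $d$, the map $\rho^d:(0,1)^d\to(0,1)$ is measure preserving. For bounded measurable $f\ge0$ on $(0,1)$, define the Lipschitz function
$$
u_f(x)=\int_{\rho(x)^n}^1f(s)s^{-1/n'}\,ds=n\int_{\rho(x)}^1f(r^n)\,dr,\qquad x\in Q.
$$
Let $D=nf(\rho^n)$ on $Q$, and $D=0$ elsewhere. Then $|\nabla u_f|=D$ almost everywhere in $Q$, and $\|D\|_Z=n\|f\|_Z$. Moreover,
$$u_f(x)=\int_0^1D\big(x+r(1,\dots,1)\big)\,dr,$$
so Minkowski's inequality gives $\|u_f\|_Z\le\|D\|_Z$. Hence
$$
\|u_f\|_{W^1Z}\le2n\|f\|_Z. \tag{4.1}
$$

The supremum of $u_f$ in $x_k$ is attained for small $x_k$, so $\psi_ku_f(y)=Hf(\rho(y)^{n-1})$. Therefore $\|u_f\|_{\mathcal R(X,L^\infty)}=n\|Hf\|_X$.

Now (1) and (4.1) give $\|Hf\|_X\le2A\|f\|_Z$. Monotone convergence extends this to all $f\ge0$, and (2) follows. ∎

## 5. The optimal spaces

Given an r.i. space $Z$, consider the functionals
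$$
h\mapsto\|h^{**}(s^{1/n'})\|_{Z'}\qquad\text{and}\qquad h\mapsto\|s^{1/n}h^{**}(s)\|_{Z'} .
$$
Both are r.i. norms. Indeed, $h\mapsto h^{**}$ is subadditive, is monotone, respects increasing limits, and satisfies $\|h\|_1\le h^{**}\le\|h\|_\infty$. Let $X_Z$ and $Y_Z$ be their respective associate spaces. In [CS] these are called $X_{W^1Z,L^\infty}$ and $X^{\mathrm{op}}$.

**Theorem B** (cf. [CS, Theorems 4.4, 4.9 and 5.3]). *Let $X,Y,Z$ be r.i. spaces.*

**(a)** *$W^1Z\hookrightarrow\mathcal R(X,L^\infty)$ if and only if $X_Z\hookrightarrow X$. Thus $\mathcal R(X_Z,L^\infty)$ is the smallest target of this form.*

**(b)** *The formula $\|f\|_{Z_X}=\|Hf^*\|_X$ defines an r.i. norm, and $Z_X$ is the largest r.i. space $Z$ with $W^1Z\hookrightarrow\mathcal R(X,L^\infty)$. If the upper Boyd index of $X$ is less than $1$, this norm is equivalent to the norm $\|Hf^{**}\|_X$ used in [CS].*

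**(c)** *The following are equivalent:*

- *(i) $W^1Z\hookrightarrow Y$;*
- *(ii) $Y_Z\hookrightarrow Y$;*
- *(iii) $\mathcal R(X_Z,L^\infty)\hookrightarrow Y$.*

*Consequently,*
$$W^1Z\hookrightarrow\mathcal R(X_Z,L^\infty)\hookrightarrow Y_Z,$$
*and $Y_Z$ is the smallest r.i. target for each of the first two spaces.*

The equivalence of (i) and (ii) is due to Kerman and Pick [KP]. It is reproved below.

*Proof of (a).* By Fubini's theorem,
$$
\int_0^1(Hf^*)\,h^*=\int_0^1f^*(s)\,h^{**}(s^{1/n'})\,ds. \tag{5.1}
$$
All four factors are nonincreasing. Taking suprema over $\|f\|_Z\le1$ and $\|h\|_{X'}\le1$ gives
$$
\sup_{\|f\|_Z\le1}\|Hf^*\|_X=\sup_{\|h\|_{X'}\le1}\|h\|_{X_Z'}.
$$
So condition (2) of Theorem A is equivalent to $X'\hookrightarrow X_Z'$, that is, to $X_Z\hookrightarrow X$. ∎

*Proof of (b).* By (5.1) and duality, $\|Hf^*\|_X$ is a supremum of functionals $\int_0^1 f^*\omega$ with $\omega\ge0$ nonincreasing. Each of these is subadditive in $f$, by Hardy's lemma and the subadditivity of $f^{**}$. This proves the triangle inequality. The other axioms follow from monotone convergence, $H1\le n$, and $\|Hf^*\|_1=\|f\|_1$.

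Condition (2) of Theorem A says exactly that $Z\hookrightarrow Z_X$, which proves maximality.

For the last assertion, Fubini's theorem and (2.1) give
$$
Hf^*(t)\le Hf^{**}(t)\le n'\int_0^1f^*(s)\min\{t^{-1},s^{-1/n'}\}\,ds=n'(Hf^*)^{**}(t).
$$
The Boyd index condition is equivalent to the boundedness of $F\mapsto F^{**}$ on $X$ [BS, Chapter 3, §5]. The two norms are therefore equivalent. ∎

*Proof of (c).* Part (a) gives (iii)⇒(i).

**(i)⇒(ii).** The test function of Section 4 satisfies $u_f^*(r)=\int_r^1f(s)s^{-1/n'}ds$. By Fubini's theorem, (i) and (4.1),
$$
\int_0^1f(s)\,s^{1/n}h^{**}(s)\,ds=\int_0^1u_f^*h^*\le C\|f\|_Z\|h\|_{Y'}
$$
for every bounded $f\ge0$. Hence $\|h\|_{Y_Z'}\le C\|h\|_{Y'}$, which is (ii).

**(ii)⇒(iii).** It suffices to prove $\mathcal R(X_Z,L^\infty)\hookrightarrow Y_Z$. Let $u\in\mathcal R(X_Z,L^\infty)$ and $\Psi=\sum_k(\psi_ku)^*$. Each set $\{\psi_ku>\Psi(t)\}$ has measure at most $t$. By the Lemma, $|\{|u|>\Psi(t)\}|\le t^{n'}$, so
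$$u^*(t^{n'})\le\Psi(t).$$

Fix $h\in Y_Z'$, and put
$$\phi(s)=s^{1/n}h^{**}(s),\qquad \gamma(t)=t^{n'-1}h^*(t^{n'}).$$
Substituting $s=t^{n'}$ and using Hölder's inequality, we get
$$
\int_0^1u^*h^*\le n'\int_0^1\Psi\gamma
\le n'\|u\|_{\mathcal R(X_Z,L^\infty)}\,\|\gamma^{**}(s^{1/n'})\|_{Z'}. \tag{5.2}
$$
Splitting $\gamma$ at $t=s^{1/n'}$ gives
$$
\gamma^{**}(t)\le\frac1t\int_0^t\gamma+\sup_{t\le\tau<1}\gamma(\tau)
=\frac{\phi(s)}{n'}+\sup_{s\le r<1}r^{1/n}h^*(r).
$$
Let $r\ge s$. Since $h^{**}$ is nonincreasing and $n\ge2$, we have $\phi\ge\frac12r^{1/n}h^*(r)$ on $(r/4,r)$. This interval has length greater than $s/2$, so $r^{1/n}h^*(r)\le2\phi^*(s/2)$. (Supremum estimates of this type appear in [KP] and [EMMP, Lemma 4.10].)

Dilation by $2$ has norm at most $2$ on $Z'$. Therefore
$$
\|\gamma^{**}(s^{1/n'})\|_{Z'}\le\|\phi\|_{Z'}+2\|\phi^*(s/2)\|_{Z'}\le5\|\phi\|_{Z'}=5\|h\|_{Y_Z'}.
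$$
Insert this in (5.2) and take the supremum over $\|h\|_{Y_Z'}\le1$. We obtain
$$\|u\|_{Y_Z}\le5n'\|u\|_{\mathcal R(X_Z,L^\infty)}.\qquad∎$$
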